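\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\nor}[1]{\lVert#1\rVert}
\DeclareMathOperator{\Tr}{Tr}

\title{A short proof of Baxter's inequality for multivariate FARIMA processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\subjclass[2020]{Primary 60G25; secondary 62M20, 62M10.}
\keywords{Baxter's inequality, finite predictor, long memory, multivariate FARIMA
process, partial autocorrelation function.}

\begin{abstract}
Inoue, Kasahara and Pourahmadi derived Baxter's inequality for multivariate FARIMA
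processes from series representations of the finite predictor coefficients. We give
a proof that needs no such representation. One orthogonality argument shows that the
$n$-th predictor polynomial is, up to $O(1/n)$ in the norm of the process, a fixed
matrix function times the predictor polynomial of univariate fractional noise.
Baxter's inequality then follows from the Cauchy--Schwarz inequality. The same
comparison gives the limiting ratio of the two sides, and it recovers the asymptotics
of the prediction error covariances and of the partial autocorrelation function.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:1}

Baxter's inequality bounds the $\ell_1$ distance between the finite and infinite
predictor coefficients of a stationary process by the tail of the latter. It was found
in \cite{Bax} for univariate processes with short memory, and it is a standard tool in
autoregressive spectral estimation \cite{Ber} and in the sieve bootstrap
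\cite{Bu,KPP}. Multivariate short-memory versions are given in \cite{HD,CP}.

Under long memory the spectral density is unbounded, and the classical proofs do not
apply. The univariate case was settled by Inoue and Kasahara \cite{IK}; see \cite{Y}
for multistep prediction. Inoue, Kasahara and Pourahmadi \cite{IKP} treated $q$-variate
FARIMA processes, whose spectral density is
\begin{equation}\label{eq:w}
w(z)=|1-z|^{-2d}g(z)g(z)^*,\qquad |z|=1,
\end{equation}
where $g$ is a rational matrix function without poles in the closed unit disk and
invertible there. The theorem of their title \cite[Theorem 6.9]{IKP} says that, for
$d\in(0,1/2)$, there is a constant $K$ such that the finite and infinite predictor
coefficients $\phi_{n,j}$ and $\phi_j$ satisfy
\begin{equation}\label{eq:baxter}
\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}\le K\sum_{j=n+1}^\infty\nor{\phi_j},\qquad n\in\N.
\end{equation}
Their proof expands $\phi_{n,j}$, by alternating projections, in a series of iterated
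sums of the Fourier coefficients of a matrix phase function. It then determines the
asymptotics of those coefficients and bounds the iterated sums by an estimate from
\cite{IK}. Inoue and Yang \cite{IY} later obtained the key rate $O(n^{-d})$ for the
left side from bounds on inverse block Toeplitz matrices, which rest on series of the
same kind.

In this paper we prove \eqref{eq:baxter}, under the same hypotheses, without any of
these tools. Let $\Phi_n$ and $\Psi_n$ be the $n$-th predictor polynomials of the
process and of univariate fractional noise, and put $A=g(0)g^{-1}$. For the infinite
past, the corresponding functions satisfy $\Phi=A\Psi$. The proof has three steps.
\begin{itemize}
\item[(i)] By Hosking's formula, $\Psi_n$ varies slowly with $n$, and fractional noise
satisfies \eqref{eq:baxter} with $K=1$ (Section \ref{sec:2}).
\item[(ii)] Slow variation and the normal equations give $\Phi_n=A\Psi_n+O(n^{-1})$ in
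the norm of $L_2(w)$ (Section \ref{sec:3}).
\item[(iii)] Passing from this norm to the $\ell_1$ norm of $n$ coefficients costs a
factor $n^{1/2}$. The resulting error $O(n^{-1/2})$ is negligible, because the right
side of \eqref{eq:baxter} has order $n^{-d}$ (Section \ref{sec:4}).
\end{itemize}

Step (ii) has three further consequences:
\begin{enumerate}
\item the ratio of the two sums in \eqref{eq:baxter} tends to
$1-\Gamma(1-d)^2/\Gamma(1-2d)$, whatever $q$ and $g$ are (Theorem \ref{thm:const});
\item the finite prediction error covariances satisfy
$v_n=(1+d^2/n)v_\infty+O(n^{-2})$ (Theorem \ref{thm:cov});
\item the partial autocorrelation function (PACF) satisfies
$\alpha_n=(d/n)V+O(n^{-2})$ with $V$ unitary (Theorem \ref{thm:pacf}).
\end{enumerate}
The first appears to be new. The other two are Theorems 6.5 and 6.7 of \cite{IKP};
see \cite{I1,I2} for earlier univariate results.

Fractional noise serves as the reference process in \cite{IKP} too, but there the
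comparison is made term by term in the series. Comparing the orthogonal polynomials of
two measures that differ by a regular factor is a classical idea; see M\'at\'e, Nevai
and Totik \cite{MNT}. For scalar weights such as \eqref{eq:w}, strong asymptotics of
these polynomials were obtained by Riemann--Hilbert analysis in \cite{MMS}. The
argument in step (ii) follows the pattern of Strang's lemmas for Galerkin methods
\cite[Chapter 4]{Ci}. We use no result from these works.

The paper is arranged as follows. Section \ref{sec:2} fixes notation and treats
fractional noise. Section \ref{sec:3} proves the comparison theorem, and Section
\ref{sec:4} completes the proof of \eqref{eq:baxter}. Section \ref{sec:5} derives
(1)--(3). The representation theorems of \cite{IKP} hold for more general processes and
are of independent interest. Although we never use them, the appendix gives a shortened
derivation.

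\section{Preliminaries}\label{sec:2}

\subsection{Multivariate FARIMA processes}

We write $\nor{a}$ for the spectral norm of $a\in\C^{q\times q}$ and $I$ for the unit
matrix. Integrals are taken over the unit circle $\T$ with respect to normalized
Lebesgue measure. Consider the following condition on a $\C^{q\times q}$-valued
function $g$:
\[
\text{$g$ is rational, and on $\{|z|\le1\}$ it has no poles and $\det g\ne0$.}\tag{C}
\]
Let $d\in(-1/2,1/2)\setminus\{0\}$. Throughout Sections \ref{sec:2}--\ref{sec:5},
$\{X_k\}$ is a centered, $\C^q$-valued, weakly stationary process with
$E[X_mX_n^*]=\int z^{n-m}w$, where
\[
w=fgg^*,\qquad f(z)=|1-z|^{-2d},\qquad\text{$g$ satisfies (C).}\tag{F}
\]
The letter $C$ denotes positive constants depending only on $d$ and $g$. We put
\[
g(z)=\sum_{k\ge0}g_kz^k,\qquad A(z):=g(0)g(z)^{-1}=\sum_{k\ge0}A_kz^k.
\]
Then $A_0=I$, and $g_k$ and $A_k$ decay exponentially.

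For $\C^{q\times q}$-valued functions $F$ and $H$ on $\T$, let
\[
\langle F,H\rangle_w:=\int FwH^*,\qquad \nor{F}_w^2:=\Tr\langle F,F\rangle_w,
\]
so that $\nor{\langle F,H\rangle_w}\le\nor{F}_w\nor{H}_w$. We define
$\langle\cdot,\cdot\rangle_f$ and $\nor{\cdot}_f$ in the same way, for both matrix and
scalar functions. Since $g$ and $g^{-1}$ are bounded on $\T$, the norms
$\nor{\cdot}_w$ and $\nor{\cdot}_f$ are equivalent.

Let $\cP_n$ be the space of polynomials $\sum_{j=1}^nb_jz^j$ with
$b_j\in\C^{q\times q}$. The best linear predictor of $X_0$ from $X_{-1},\dots,X_{-n}$
is $\sum_{j=1}^n\phi_{n,j}X_{-j}$. Under the isometry $X_{-j}\leftrightarrow z^jI$, its
error corresponds to the \textit{predictor polynomial}
$\Phi_n:=I-\sum_{j=1}^n\phi_{n,j}z^j$, which is determined by the normal equations
\begin{equation}\label{eq:normal}
\langle\Phi_n,D\rangle_w=0,\qquad D\in\cP_n.
\end{equation}
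The infinite predictor coefficients are defined, as usual, from the outer factor
$h=(1-z)^{-d}g$ of $w$:
\begin{equation}\label{eq:Phi}
\Phi:=I-\sum_{j\ge1}\phi_jz^j:=h(0)h^{-1}=A\Psi,\qquad \Psi(z):=(1-z)^d.
\end{equation}

\subsection{Univariate FARIMA processes}

Fractional noise is the case $q=1$, $g=1$. For it we write $\Psi_n$, $\psi_{n,j}$ and
$\psi_j$ in place of $\Phi_n$, $\phi_{n,j}$ and $\phi_j$. We put $\Psi_0:=1$,
$\Psi_n:=0$ for $n<0$, and $u_n:=\nor{\Psi_n}_f^2$. Let
\[
t_n:=\prod_{k=1}^n\Bigl(1-\frac dk\Bigr)=\frac{\Gamma(n+1-d)}{\Gamma(1-d)\,n!}
\sim\frac{n^{-d}}{\Gamma(1-d)}.
\]
The binomial series gives $\psi_j=t_{j-1}-t_j=d\,t_{j-1}/j$ for $j\ge1$.

The next formula is due to Hosking \cite{Ho}. We include a verification.

\begin{lemma}\label{lem:hosking}
For $1\le j\le n$, we have $\psi_{n,j}=\psi_jt_{n-j}/t_n$. In particular,
$\psi_{n,n}=d/(n-d)$.
\end{lemma}

\begin{proof}
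The autocovariance of fractional noise is
$\int z^{-k}f=u_0\Gamma(1-d)\Gamma(k+d)/\{\Gamma(d)\Gamma(k+1-d)\}$ for $k\in\Z$, where
$u_0=\Gamma(1-2d)/\Gamma(1-d)^2$; see \cite[Theorem 13.2.1]{BD}. (The expression is
even in $k$ by the reflection formula.) The proposed predictor polynomial is
$\sum_{j=0}^n(-1)^j\binom dj(t_{n-j}/t_n)z^j$. Its inner product with $z^k$ is a
multiple of
\[
\sum_{j=0}^n(-1)^j\binom nj\,\frac{\Gamma(n-j+1-d)}{\Gamma(k-j+1-d)}\cdot
\frac{\Gamma(k-j+d)}{\Gamma(1-j+d)}.
\]
For $1\le k\le n$, the two quotients are polynomials in $j$ of degrees $n-k$ and $k-1$.
The sum is thus an $n$-th difference of a polynomial of degree $n-1$, and it vanishes.
\end{proof}

We also recall the Durbin--Levinson relations \cite[Proposition 5.2.1]{BD}: for
$n\in\N$,
\begin{equation}\label{eq:DL}
\begin{gathered}
\Psi_n(z)=\Psi_{n-1}(z)-\psi_{n,n}z^n\Psi_{n-1}(1/z),\\
u_n=(1-\psi_{n,n}^2)u_{n-1},\qquad
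\langle\Psi_{n-1},z^n\rangle_f=\psi_{n,n}u_{n-1}.
\end{gathered}
\end{equation}

\begin{lemma}\label{lem:slow}
For $n\in\N$ and $m\in\Z$, we have $\nor{\Psi_m-\Psi_n}_f\le C|m-n|/n$.
\end{lemma}

\begin{proof}
By \eqref{eq:DL}, $u_l\le u_0$ and
$\nor{\Psi_l-\Psi_{l-1}}_f\le|\psi_{l,l}|u_0^{1/2}\le C/l$ for $l\in\N$. If $m\ge n/2$,
add these increments. If $m<n/2$, then $|m-n|/n>1/2$, and the bound $2u_0^{1/2}$
suffices.
\end{proof}

\begin{lemma}\label{lem:scalar}
For $d\in(0,1/2)$ and $n\in\N$,
\[
\sum_{j=1}^n|\psi_{n,j}-\psi_j|=t_n-\Psi_n(1)\le t_n=\sum_{j>n}\psi_j.
\]
\end{lemma}

\begin{proof}
Since $t_n$ decreases to $0$, we have $\psi_{n,j}\ge\psi_j>0$ and
$\sum_{j>n}\psi_j=t_n$. The sum on the left is therefore $\{1-\Psi_n(1)\}-(1-t_n)$.
By \eqref{eq:DL}, $\Psi_n(1)=\prod_{k=1}^n(1-\psi_{k,k})>0$.
\end{proof}

\section{A comparison theorem}\label{sec:3}

The function $A\Psi_n$ is not in general a polynomial of degree $n$, nor does it
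satisfy the normal equations. Both defects are small, because $\Psi_n$ may be exchanged
for $\Psi_{n\pm k}$ at a cost $O(k/n)$.

\begin{theorem}\label{thm:comp}
We assume {\rm(F)}. Then $\nor{\Phi_n-A\Psi_n}_w\le C/n$ for $n\in\N$.
\end{theorem}

\begin{proof}
To correct the degree, put
\begin{equation}\label{eq:Q}
Q_n:=\sum_{k\ge0}A_kz^k\Psi_{n-k},\qquad R_n:=Q_n-A\Psi_n,\qquad D_n:=Q_n-\Phi_n.
\end{equation}
The polynomial $Q_n$ has degree at most $n$ and constant term $I$, so $D_n\in\cP_n$.
By Lemma \ref{lem:slow},
\begin{equation}\label{eq:R}
\nor{R_n}_w\le C\sum_{k\ge0}\nor{A_k}\,\nor{\Psi_{n-k}-\Psi_n}_f
\le\frac Cn\sum_{k\ge0}k\nor{A_k}\le\frac Cn.
\end{equation}

Next, $z^kD_ng_k$ belongs to $\cP_{n+k}$, so its entries are orthogonal to $\Psi_{n+k}$
with respect to $f$. Since $Ag=g(0)$, it follows that
\[
\langle A\Psi_n,D_n\rangle_w=\langle g(0)\Psi_n,D_ng\rangle_f
=\sum_{k\ge0}\langle g(0)(\Psi_n-\Psi_{n+k}),z^kD_ng_k\rangle_f.
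\]
By Lemma \ref{lem:slow} again, this has norm at most
$Cn^{-1}\sum_kk\nor{g_k}\nor{D_n}_w$. Using \eqref{eq:normal} and \eqref{eq:R}, we get
\[
\nor{D_n}_w^2=\Tr\langle Q_n,D_n\rangle_w
=\Tr\langle R_n,D_n\rangle_w+\Tr\langle A\Psi_n,D_n\rangle_w\le\frac Cn\nor{D_n}_w.
\]
Hence
\begin{equation}\label{eq:D}
\nor{D_n}_w\le C/n.
\end{equation}
As $\Phi_n-A\Psi_n=R_n-D_n$, the theorem follows.
\end{proof}

\section{Baxter's inequality}\label{sec:4}

For a power series $F=\sum_{j\ge0}F_jz^j$, put $|F|_n:=\sum_{j=0}^n\nor{F_j}$. Then
$|FH|_n\le|F|_n|H|_n$, and the left side of \eqref{eq:baxter} is $|\Phi_n-\Phi|_n$.

Here is the main result.

\begin{theorem}[{\cite[Theorems 6.8 and 6.9]{IKP}}]\label{thm:baxter}
We assume {\rm(F)} with $d\in(0,1/2)$. Then
$\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}=O(n^{-d})$, and \eqref{eq:baxter} holds for some
$K\in(0,\infty)$.
\end{theorem}

\begin{proof}
Since $d>0$, we have $f\ge1/2$. The Cauchy--Schwarz inequality, Parseval's identity and
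Theorem \ref{thm:comp} therefore give
\begin{equation}\label{eq:l1}
|\Phi_n-A\Psi_n|_n\le\sqrt{2(n+1)}\,\nor{\Phi_n-A\Psi_n}_f\le Cn^{-1/2}.
\end{equation}
By \eqref{eq:Phi} and Lemma \ref{lem:scalar},
\[
|\Phi_n-\Phi|_n\le|\Phi_n-A\Psi_n|_n+|A|_n|\Psi_n-\Psi|_n\le Cn^{-1/2}+Ct_n\le Cn^{-d}.
\]

It remains to estimate the tail. With $\psi_0:=-1$, we have
$\phi_j=\sum_{k=0}^jA_k\psi_{j-k}$. Since $\psi_j\sim dj^{-1-d}/\Gamma(1-d)$, the ratio
$\psi_{j-k}/\psi_j$ tends to $1$ for each fixed $k$, and its modulus is at most
$C(k+1)^2$ for $0\le k\le j$. By dominated convergence, $\phi_j/\psi_j\to A(1)$, which
is invertible. Thus
\begin{equation}\label{eq:tail}
\sum_{j>n}\nor{\phi_j}\sim\nor{A(1)}\,t_n,\qquad n\to\infty,
\end{equation}
and the left side is positive for every $n$. It is therefore bounded below by a
positive multiple of $n^{-d}$ for all $n\in\N$, which proves \eqref{eq:baxter}.
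\end{proof}

\begin{remark}
Rationality of $g$ was used only through
$\sum_kk^2(\nor{g_k}+\nor{A_k})<\infty$. Theorems \ref{thm:comp} and \ref{thm:baxter}
hold for every $g$ with this property and with $g(0)$ invertible.
\end{remark}

A rational matrix function that is finite and positive definite on $\T$ factors there
as $\tilde g\tilde g^*$ with $\tilde g$ satisfying (C); see
\cite[Chapter I, Theorem 10.1]{Roz}. Applied to $g(1/z)g(1/z)^*$, this shows that the
reversed process $\{X_{-k}\}$, whose density is $\tilde w(z)=w(1/z)$, satisfies (F)
with the same $d$ and with $\tilde g$ in place of $g$. We mark all objects attached to
it with a tilde. Its predictor coefficients are the backward predictor coefficients of
$\{X_k\}$, so Theorem \ref{thm:baxter} gives the backward inequality as well.

\begin{corollary}
We assume {\rm(F)} with $d\in(0,1/2)$. Then there is $\tilde K\in(0,\infty)$ such that
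$\sum_{j=1}^n\nor{\tilde\phi_{n,j}-\tilde\phi_j}\le\tilde K\sum_{j>n}\nor{\tilde\phi_j}$
for $n\in\N$.
\end{corollary}

\section{Further applications}\label{sec:5}

From Lemma \ref{lem:hosking} and \eqref{eq:DL} we get
$u_n=n!\,\Gamma(n+1-2d)/\Gamma(n+1-d)^2\to1$. Consequently,
\begin{equation}\label{eq:u}
u_n=\prod_{k>n}\Bigl(1-\frac{d^2}{(k-d)^2}\Bigr)^{-1}=1+\frac{d^2}n+O(n^{-2}).
\end{equation}

\subsection{The limiting constant in Baxter's inequality}

\begin{theorem}\label{thm:const}
We assume {\rm(F)} with $d\in(0,1/2)$. Then
\[
\lim_{n\to\infty}\frac{\sum_{j=1}^n\nor{\phi_{n,j}-\phi_j}}{\sum_{j>n}\nor{\phi_j}}
=1-\frac{\Gamma(1-d)^2}{\Gamma(1-2d)}.
\]
\end{theorem}

\begin{proof}
Put $\delta_j:=\psi_j(t_{n-j}/t_n-1)\ge0$ for $0\le j\le n$. Thus $\delta_0=0$, and
$\delta_j=\psi_{n,j}-\psi_j$ for $j\ge1$. Since $\psi_1\ge\psi_2\ge\cdots$, we have
$\delta_j-\delta_{j-1}\le\psi_j\psi_{n+1-j}/t_n$ for $1\le j\le n$. These increments
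have a nonnegative sum, and $\sum_{j\ge1}\psi_j=1$. Hence
\[
|(1-z)(\Psi_n-\Psi)|_n=\sum_{j=1}^n|\delta_j-\delta_{j-1}|
\le\frac2{t_n}\sum_{j=1}^n\psi_j\psi_{n+1-j}
\le\frac{4\psi_{\lceil n/2\rceil}}{t_n}\le\frac Cn.
\]
Write $A=A(1)+(1-z)B$, where $B$ has summable coefficients. The last display,
\eqref{eq:l1} and Lemma \ref{lem:scalar} give
\[
|\Phi_n-\Phi|_n=\nor{A(1)}\{t_n-\Psi_n(1)\}+O(n^{-1/2}).
\]
Finally, $\Psi_n(1)/t_n=\prod_{k=1}^nk(k-2d)/(k-d)^2=u_n/u_0\to1/u_0$. Now divide by
\eqref{eq:tail}.
\end{proof}

\subsection{Asymptotics of the finite prediction error covariances}

The finite and infinite prediction error covariances are
$v_n:=\langle\Phi_n,\Phi_n\rangle_w$ and $v_\infty:=g(0)g(0)^*$.

\begin{theorem}\label{thm:cov}
We assume {\rm(F)}. Then $v_n=(1+d^2/n)v_\infty+O(n^{-2})$, and likewise for
$\tilde v_n$.
\end{theorem}

\begin{proof}
By \eqref{eq:normal} and \eqref{eq:D}, $v_n=\langle Q_n,Q_n\rangle_w+O(n^{-2})$. Here
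$Q_n=A\Psi_n+R_n$ and $\langle A\Psi_n,A\Psi_n\rangle_w=u_nv_\infty$. In view of
\eqref{eq:R} and \eqref{eq:u}, only the cross term
\[
\langle R_n,A\Psi_n\rangle_w=\sum_{k\ge1,\,l\ge0}A_kg_l\,g(0)^*
\langle z^{k+l}(\Psi_{n-k}-\Psi_n),\Psi_n\rangle_f
\]
remains to be bounded. The first argument of the last inner product is orthogonal to
$\Psi_{n+k+l}$, so we may replace the second by $\Psi_n-\Psi_{n+k+l}$. By Lemma
\ref{lem:slow}, the inner product has modulus at most $Ck(k+l)/n^2$. The cross term is
therefore $O(n^{-2})$.
\end{proof}

\subsection{Asymptotics of the PACF}

For fixed $n$, put $F^\dagger(z):=z^{n+1}F(1/z)$. This operation maps $\cP_n$ onto
itself, and $\nor{F^\dagger}_w=\nor{F}_{\tilde w}$. The error in predicting $X_{-n-1}$
from $X_{-1},\dots,X_{-n}$ corresponds to $\tilde\Phi_n^\dagger$, and the PACF is
\[
\alpha_{n+1}:=v_n^{-1/2}\langle\Phi_n,\tilde\Phi_n^\dagger\rangle_w\,\tilde v_n^{-1/2}.
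\]

\begin{theorem}\label{thm:pacf}
We assume {\rm(F)}. Then $\alpha_n=(d/n)V+O(n^{-2})$, where $V$ is the unitary matrix
$v_\infty^{-1/2}g(0)\cdot g(1)^{-1}\tilde g(1)\cdot\tilde g(0)^*\tilde v_\infty^{-1/2}$.
\end{theorem}

\begin{proof}
Write $G:=gg^*=\sum_{s\in\Z}G_sz^s$; the $G_s$ decay exponentially. Both $\Phi_n$ and
$\tilde\Phi_n^\dagger$ are orthogonal to $\cP_n$. So, by \eqref{eq:D} for the two
processes, $\langle\Phi_n,\tilde\Phi_n^\dagger\rangle_w$ differs by $O(n^{-2})$ from
\begin{equation}\label{eq:triple}
\langle Q_n,\tilde Q_n^\dagger\rangle_w
=\sum_{k,l\ge0}\,\sum_{s\in\Z}A_kG_s\tilde A_l^*\,J_N(n-k,n-l),
\end{equation}
where $N:=n+1-k-l-s$ and $J_N(a,b):=\int z^{-N}\Psi_a\Psi_bf$. With $r:=1+k+l+|s|$, we
claim that, uniformly in $k$, $l$ and $s$,
\begin{equation}\label{eq:J}
J_N(n-k,n-l)=\frac dn\bigl(1-1_{\{l+s>0\}}-1_{\{k+s>0\}}\bigr)+O(r^2/n^2).
\end{equation}

For $r>n/2$ this is clear from $|J_N|\le u_0$. Let $r\le n/2$, so that $N-1>n/2$, and
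put $a=n-k$, $b=n-l$. Applying Lemma \ref{lem:slow} to the product
$(\Psi_a-\Psi_{N-1})(\Psi_b-\Psi_{N-1})$, we obtain
\[
J_N(a,b)=J_N(a,N-1)+J_N(b,N-1)-J_N(N-1,N-1)+O(r^2/n^2).
\]
For $m\ge0$, we have $J_N(m,N-1)=\langle\Psi_m,z^N\Psi_{N-1}(1/z)\rangle_f$. If
$m\ge N$, this vanishes by the normal equations for $\Psi_m$. If $m<N$, the normal
equations for $\Psi_{N-1}$ leave only the constant term of $\Psi_m$, and the value is
$\psi_{N,N}u_{N-1}=d/n+O(r/n^2)$ by \eqref{eq:DL} and \eqref{eq:u}. Since $a\ge N$
means $l+s>0$, and $b\ge N$ means $k+s>0$, this proves \eqref{eq:J}.

Insert \eqref{eq:J} in \eqref{eq:triple}. The indicators contribute nothing, because
$AG=g(0)g^*$ and $G(z)\tilde A(1/z)^*=\tilde g(1/z)\tilde g(0)^*$ contain no positive
powers of $z$. Hence
\[
\langle\Phi_n,\tilde\Phi_n^\dagger\rangle_w=\frac dnA(1)G(1)\tilde A(1)^*+O(n^{-2})
=\frac dn\,g(0)g(1)^{-1}\tilde g(1)\tilde g(0)^*+O(n^{-2}).
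\]
By Theorem \ref{thm:cov}, $v_n^{-1/2}=v_\infty^{-1/2}+O(n^{-1})$, and similarly for
$\tilde v_n$. This gives the expansion. Each of the three factors of $V$ is unitary,
the middle one because $g(1)g(1)^*=\tilde g(1)\tilde g(1)^*$.
\end{proof}

\appendix

\section{Representation theorems}

The method here is that of \cite{I1,IKP}, namely alternating projections. We shorten it
by telescoping a single sequence and reading off Fourier coefficients. This replaces
the projection theorems of \cite[Section 3]{IKP} and the use of the dual process.

Let $w$ now be any spectral density with $\log\det w\in L_1$. Let $h$ and $\tilde h$ be
outer functions with $w=hh^*$ and $\tilde w=\tilde h\tilde h^*$, and put
\[
c_0:=h(0),\quad\tilde c_0:=\tilde h(0),\quad
-h^{-1}=\sum_{k\ge0}a_kz^k,\quad-\tilde h^{-1}=\sum_{k\ge0}\tilde a_kz^k.
\]
Fix $n\in\N$. Let $\cN_0$ and $\cN_1$ be the closed subspaces of $L_2(w)$ spanned, with
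matrix coefficients, by $\{z^j:j\ge1\}$ and $\{z^j:j\le n\}$. The innovations
$\xi_l:=z^{-l}h^{-1}$ and $\eta_l:=z^{n+1+l}\tilde h(1/z)^{-1}$, $l\in\Z$, form two
orthonormal sequences. By the Wold decomposition \cite[Chapter II, Section 4]{Roz}, the
projections onto $\cN_0^\perp$ and $\cN_1^\perp$ are
\begin{equation}\label{eq:wold}
P_0^\perp F=\sum_{l\ge0}\langle F,\xi_l\rangle_w\xi_l,\qquad
P_1^\perp F=\sum_{l\ge0}\langle F,\eta_l\rangle_w\eta_l.
\end{equation}
Moreover, $\langle\xi_l,\eta_j\rangle_w=-\beta_{n+1+j+l}$, where
$\beta_m:=-\int z^{-m}h^*\{\tilde h(1/z)^*\}^{-1}$ are the phase coefficients of
\cite{IKP}. Define $b_j^0:=\delta_{0j}I$ and
\[
b_j^{2k+1}:=\sum_{l\ge0}b_l^{2k}\beta_{n+1+j+l},\qquad
b_j^{2k+2}:=\sum_{l\ge0}b_l^{2k+1}\beta_{n+1+j+l}^*.
\]

\begin{theorem}[{cf.\ \cite[Theorems 5.2--5.4]{IKP}}]
If $\cN_0\cap\cN_1=\cP_n$, then
\begin{gather*}
v_n=c_0\sum_{k\ge0}b_0^{2k}c_0^*,\qquad
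\langle\Phi_n,\tilde\Phi_n^\dagger\rangle_w=c_0\sum_{k\ge0}b_0^{2k+1}\tilde c_0^*,\\
\phi_{n,n}=c_0\sum_{k\ge0}\sum_{l\ge0}b_l^{2k}\beta_{n+l}\,\tilde c_0^{-1}.
\end{gather*}
If $w^{-1}\in L_1$, then $\cN_0\cap\cN_1=\cP_n$ and, for $1\le j\le n$,
\[
\phi_{n,j}=c_0\sum_{k\ge0}\sum_{l\ge0}
\bigl(b_l^{2k}a_{j+l}+b_l^{2k+1}\tilde a_{n+1-j+l}\bigr).
\]
The backward formulas follow by reversing time.
\end{theorem}

\begin{proof}
Read the indices of $\cN_k$ and $P_k^\perp$ modulo $2$. Let $x_0:=I$, let $x_{k+1}$ be
the projection of $x_k$ onto $\cN_k$, and put $W_k:=x_k-x_{k+1}$. By von Neumann's
theorem \cite[Section 9.6.3]{Pou}, $x_k$ converges to the projection of $I$ onto
$\cN_0\cap\cN_1=\cP_n$. Thus $\Phi_n=\sum_kW_k$. We have $W_0=c_0\xi_0$. Since
$x_k\in\cN_{k+1}$, we also have
$W_{k+1}=P_{k+1}^\perp(x_k-W_k)=-P_{k+1}^\perp W_k$. Induction with \eqref{eq:wold} now
gives
\begin{equation}\label{eq:series}
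\Phi_n=c_0\sum_{k\ge0}\sum_{l\ge0}\bigl(b_l^{2k}\xi_l+b_l^{2k+1}\eta_l\bigr)
\quad\text{in }L_2(w).
\end{equation}
The inner products of $\Phi_n$ with $I$, $z^{n+1}I$ and $\eta_{-1}$ are $v_n$,
$\langle\Phi_n,\tilde\Phi_n^\dagger\rangle_w$ and $-\phi_{n,n}\tilde c_0$. Computing
them from \eqref{eq:series} yields the first three formulas.

If $w^{-1}\in L_1$, then $\int\nor{F}\le\nor{F}_w(\int\Tr w^{-1})^{1/2}$, so Fourier
coefficients are continuous on $L_2(w)$. Hence $\cN_0\cap\cN_1=\cP_n$. Also, the
inverses of the outer functions $h$ and $\tilde h$ lie in $L_2$, hence in the Hardy
class $H_2$. The last formula is then the $j$-th Fourier coefficient of
\eqref{eq:series}.
\end{proof}

\end{document}
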